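# Green's relations for 2 × 2 tropical matrices without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson and Kambites proved that the $\mathcal J$-order on $2\times2$ tropical matrices is given by isometric embedding of projective column spaces, and that $\mathcal D=\mathcal J$ is given by isometry. We give a short proof from the definitions. It rests on one observation: a nonzero matrix either collapses the projective line to a point, or clamps it to an interval and then moves it rigidly. The same observation gives regularity, the idempotents and the maximal subgroups.

## 1. Introduction

Let $S$ be the monoid of $2\times2$ matrices over $\mathbb R\cup\{-\infty\}$ with product $(AB)_{ij}=\max_k(A_{ik}+B_{kj})$. Products involving vectors are defined in the same way, while $+$ and $-$ keep their ordinary meaning. A vector or matrix is *zero* if all its entries are $-\infty$. To *scale* it is to add the same real number to every entry.

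A nonzero column vector $x$ is determined up to scaling by its *slope*
$$x_2-x_1\in\hat{\mathbb R}=[-\infty,\infty].$$
The distance between distinct $s,t\in\hat{\mathbb R}$ is $|s-t|$, which is infinite if $s$ or $t$ is. The *projective column space* $PC(A)$ is the set of slopes of the nonzero vectors $Ax$. The *projective row space* is $PR(A)=PC(A^T)$.

We write $A\le_{\mathcal R}B$, $A\le_{\mathcal L}B$ and $A\le_{\mathcal J}B$ for $A\in BS$, $A\in SB$ and $A\in SBS$ respectively. The associated equivalences are $\mathcal R$, $\mathcal L$ and $\mathcal J$. Further, $\mathcal H=\mathcal L\cap\mathcal R$, and $\mathcal D$ is the equivalence generated by $\mathcal L$ and $\mathcal R$. Thus $\mathcal D\subseteq\mathcal J$.

**Theorem** (Johnson and Kambites [6, Theorems 3.6 and 3.7]). *Let $A,B\in S$.*

*(a) $A\le_{\mathcal J}B$ if and only if $PC(A)$ embeds isometrically in $PC(B)$.*

*(b) $A\mathrel{\mathcal D}B$ if and only if $A\mathrel{\mathcal J}B$, if and only if $PC(A)$ and $PC(B)$ are isometric.*

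*The same statements hold with $PR$ in place of $PC$.*

### Previous work

The proof in [6] has three preparatory stages.

1. The $\mathcal R$-classes are listed as eight explicit families of matrices.
2. A case analysis over this list proves *duality*: $PC(A)$ is isometric to $PR(A)$.
3. A second case analysis constructs a matrix with any prescribed isometric pair of column and row spaces.

Hollings and Kambites [3] proved duality for matrices of every size, using residuation over the semiring completed by $+\infty$. They also characterised $\mathcal D$ by linear isomorphism of column spaces. Johnson and Kambites [7] used this duality theorem to prove the forward implication of (a) for every size, and showed that the converse fails in general. Kutti and Laan [8] described Green's relations, and proved $\mathcal D=\mathcal J$, for $2\times2$ matrices over a linearly ordered abelian group. That setting excludes the entry $-\infty$.

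### What is new

The contribution of this note is the proof. It uses none of the three stages above, no residuation and no result from the literature. It needs no case analysis of which entries are $-\infty$.

Given $A=XBY$, the difficulty is to control the effect of the *left* factor $X$ on the *column* space of $B$. The proofs in [6, 7] pass to row spaces and back, using duality twice. We factor $X$ instead, and its effect can then be read off.

The factorisation itself is known. It is the $2\times2$ case of the *definite form* of max-plus algebra; see [2] and [1, Definition 2.26]. The idempotents that we call clamps occur in [5], and in [6, Section 4], where they are drawn as projections after the theorem has been proved. To my knowledge, the theorem has not previously been derived from this factorisation.

Section 2 is the complete proof. Section 3 recovers the other principal results of [6].

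## 2. Proof of the theorem

We use the standard fact
$$A\le_{\mathcal R}B\iff PC(A)\subseteq PC(B).\tag{1}$$
Indeed, if $A=BY$ then $Ax=B(Yx)$. Conversely, the inclusion shows that each column of $A$ has the form $By$, and these vectors $y$ are the columns of a matrix $Y$ with $A=BY$. Transposing gives the same statement for $\le_{\mathcal L}$ and $PR$.

An *interval* will always mean a set $[p,q]\subseteq\hat{\mathbb R}$ with $p<q$. Its endpoints may be infinite.

**Motions.** The monomial matrices
$$\begin{pmatrix}\alpha&-\infty\\-\infty&\beta\end{pmatrix},\qquad \begin{pmatrix}-\infty&\alpha\\ \beta&-\infty\end{pmatrix}\qquad(\alpha,\beta\in\mathbb R)$$
form a group $G$ of invertible matrices. They act on slopes by $t\mapsto(\beta-\alpha)+t$ and $t\mapsto(\beta-\alpha)-t$ respectively. So $G$ induces exactly the translations and reflections of $\hat{\mathbb R}$, which we call *motions*.

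**Clamps.** For an interval $I=[p,q]$, put
$$E_I=\begin{pmatrix}0&-q\\ p&0\end{pmatrix}.$$
If $x$ has slope $t$, then
$$E_Ix=\begin{pmatrix}\max(x_1,\,x_2-q)\\ \max(x_1+p,\,x_2)\end{pmatrix}\quad
\begin{cases}\text{has slope }p&\text{if }t<p,\\ \text{equals }x&\text{if }t\in I,\\ \text{has slope }q&\text{if }t>q.\end{cases}\tag{2}$$
In particular $PC(E_I)=I$. Let $K$ be a point or an interval. If $K$ meets $I$, its image under the clamp is $K\cap I$. Otherwise its image is an endpoint of $I$. Hence
$$E_I(K)\ \text{ is a subset of }K\text{ or a single point.}\tag{3}$$

**Lemma.** *Every nonzero $A\in S$ has one of the following forms.*

*(i) $A=uv^T$ for nonzero vectors $u,v$. Then $PC(A)$ and $PR(A)$ are single points, the slopes of $u$ and $v$.*

*(ii) $A=UE_I$ for some $U\in G$ and some interval $I$. Then $PC(A)$ is the interval $U(I)$.*

*Proof.* Write $A=\begin{pmatrix}a&b\\c&d\end{pmatrix}$. If $a+d=b+c$, permute rows and columns so that $a$ is real. Then
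$$A=\begin{pmatrix}a\\c\end{pmatrix}\begin{pmatrix}0&b-a\end{pmatrix}.$$
Otherwise, permute rows so that $a+d>b+c$. Then $a$ and $d$ are real, $c-d<a-b$, and
$$A=\begin{pmatrix}a&-\infty\\-\infty&d\end{pmatrix}E_{[c-d,\;a-b]}.$$
Undoing the permutations preserves these forms. The projective spaces are read off from $(uv^T)x=u(v^Tx)$ and from (2). ∎

**Proof of the theorem.** Transposition preserves $\le_{\mathcal J}$ and $\mathcal D$, so it suffices to treat $PC$. The zero matrix alone forms the least $\mathcal J$-class, and it alone has $PC=\emptyset$. So we may assume that $A$ and $B$ are nonzero. By the lemma, each of $M=PC(A)$ and $K=PC(B)$ is a point or an interval.

*Step 1. If $A=XBY$, then $M$ embeds isometrically in $K$.*

This is trivial if $M$ is a point. Otherwise $X$ does not have form (i), since then $A$ would too. So $X=UE_I$, and
$$M\subseteq PC(XB)=U(E_I(K)).$$
As $M$ is not a point, (3) gives $E_I(K)\subseteq K$. Hence the motion $U^{-1}$ embeds $M$ in $K$.

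*Step 2. If $f:M\to K$ is an isometric embedding, then $A\le_{\mathcal J}B$. If $f$ is onto, then $A\mathrel{\mathcal D}B$.*

By (1), it is enough to find $C\mathrel{\mathcal L}A$ such that $PC(C)\subseteq K$, with equality when $f$ is onto.

If $M$ is a point, write $A=uv^T$ and take $C=wv^T$, where $w$ has slope in $K$. Then $C\mathrel{\mathcal L}A$ because $PR(C)=PR(A)$.

Suppose $M$ is an interval. The real points of an interval are exactly those at finite distance from another of its points. So $f$ maps $M\cap\mathbb R$ into $K\cap\mathbb R$, and onto it if $f$ is onto. A distance-preserving map between subsets of $\mathbb R$ is the restriction of a motion, so $f$ agrees on $M\cap\mathbb R$ with some $U\in G$. Taking closures in the order topology gives $U(M)\subseteq K$, with equality if $f$ is onto. Take $C=UA$.

*Step 3. If $A\mathrel{\mathcal J}B$, then $M$ and $K$ are isometric.*

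By Step 1 each embeds in the other, so they have the same diameter. If this is finite, they are isometric. If it is infinite, each is a half-line (an interval with exactly one infinite endpoint) or $\hat{\mathbb R}$. All half-lines are isometric. Finally, $\hat{\mathbb R}$ embeds in no half-line, because it has three points at pairwise infinite distance.

Steps 1 and 2 prove (a). Steps 2 and 3, with $\mathcal D\subseteq\mathcal J$, prove (b). ∎

*Remark.* The closure in Step 2 is needed because $f$ itself need not be the restriction of a motion. For example, $f$ may fix $[0,\infty)$ pointwise and send $\infty$ to $-\infty$.

## 3. The rest of the structure

The following results are also from [6], and regularity was proved independently in [5]. None of them was used above.

### Duality and ideals

We have $UE_I\mathrel{\mathcal L}E_I$ and $E_I^T=E_{-I}$. Therefore
$$PC(UE_I)=U(I),\qquad PR(UE_I)=-I.\tag{4}$$
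Together with the lemma, this shows that $PC(A)$ and $PR(A)$ are always isometric.

By the theorem, the $\mathcal J$-classes form a chain, with isometry types
$$\emptyset\;<\;\text{point}\;<\;[0,r]\ \ (0<r<\infty,\text{ ordered by }r)\;<\;[0,\infty]\;<\;\hat{\mathbb R}.$$
The ideals of $S$ correspond to the nonempty initial segments of this chain, so they are totally ordered. A segment with a greatest element gives a principal ideal. Any other segment consists of all types of diameter less than $w$, for a unique $w\in(0,\infty]$.

### Regularity

**Corollary 1.** *For every $A\in S$ there is an $X\in S$ with $AXA=A$.*

*Proof.* The zero case is trivial. By (2), $E_I^2=E_I$, so for $A=UE_I$ take $X=U^{-1}$. For $A=uv^T$, take any $X$ with real entries, scaled so that $v^TXu=0$. ∎

### Idempotents

**Corollary 2.** *The nonzero idempotents of $S$ are the clamps and the matrices $uv^T$ with $v^Tu=0$. Explicitly, they are*
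$$\begin{pmatrix}0&b\\c&0\end{pmatrix},\qquad\begin{pmatrix}0&b\\c&b+c\end{pmatrix},\qquad\begin{pmatrix}b+c&b\\c&0\end{pmatrix}\qquad(b+c\le0).$$

*Proof.* Since $(uv^T)^2=u(v^Tu)v^T$, a matrix of form (i) is idempotent exactly when $v^Tu=0$. In terms of entries, these are the matrices with $a+d=b+c$ and $\max(a,d)=0$. They make up the last two families.

If $UE_I$ is idempotent, cancelling $U$ gives $E_IUE_I=E_I$. So $E_I(Ux)=x$ for every $x$ with slope strictly between the endpoints of $I$. By (2), this forces $Ux=x$. A monomial matrix fixing vectors of two different real slopes is the identity. Thus the idempotents of form (ii) are exactly the clamps. They are the members of the first family with $b+c<0$, and for $b+c=0$ the three families coincide. ∎

### Maximal subgroups

The maximal subgroups of a semigroup are its $\mathcal H$-classes that contain an idempotent. By (1), the $\mathcal H$-class of $A$ is determined by the pair $(PC(A),PR(A))$. We identify these groups with groups of monomial matrices, an idea used for matrices of arbitrary size in [4, 9].

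**Corollary 3.** *The maximal subgroups of $S$ are exactly the following $\mathcal H$-classes.*

| $(PC,PR)$ | Group |
|---|---|
| $(\emptyset,\emptyset)$ | trivial |
| $(\{s\},\{t\})$ with $\{s,t\}\ne\{-\infty,\infty\}$ | $\mathbb R$ |
| $(I,-I)$ with $I$ a bounded interval | $\mathbb R\times S_2$ |
| $(I,-I)$ with $I$ a half-line | $\mathbb R$ |
| $(\hat{\mathbb R},\hat{\mathbb R})$ | $\mathbb R\wr S_2$ |

*Proof.* The zero matrix gives the first row. By the lemma, the $\mathcal H$-class of $uv^T$ consists of its scalings. It contains an idempotent exactly when $v^Tu\ne-\infty$, that is, unless the slopes of $u$ and $v$ are $-\infty$ and $\infty$ in some order. The scalings of a nonzero idempotent form a copy of $\mathbb R$.

The remaining idempotents are the clamps. Let $G_I=\{U\in G:U(I)=I\}$. By (4), the map $U\mapsto UE_I$ sends $G_I$ onto the $\mathcal H$-class of $E_I$. It is a homomorphism, since (2) gives $E_IVE_I=VE_I$ for $V\in G_I$. Its kernel is trivial by the proof of Corollary 2.

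It remains to find $G_I$. For $I=\hat{\mathbb R}$ it is $G\cong\mathbb R\wr S_2$. A half-line is preserved only by the identity motion, so in that case $G_I$ is the central subgroup $\mathbb R$ of scalings of the identity matrix. A bounded interval with midpoint $m$ is preserved by exactly one further motion, $t\mapsto2m-t$. This is induced by the involution
$$\begin{pmatrix}-\infty&-m\\ m&-\infty\end{pmatrix},$$
so $G_I\cong\mathbb R\times S_2$. ∎
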